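\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cG}{\mathcal G}
\newcommand{\cv}{\overline{\mathrm{cv}}_r}

\begin{document}

\title{Conjugacy Growth of Automorphic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nontrivial element $w$ of the free group $F_r$ of rank $r\ge 3$, we determine, up to a polynomial factor, the number of conjugacy classes of length at most $N$ in the $\Aut(F_r)$-orbit of $w$. The growth rate is an explicit maximum over the free splittings of $F_r$. This answers a question of Puder and Wu. Their conjectured formula for this rate fails in general, while their prediction that every nontrivial nonprimitive orbit of elements grows at the rate $\sqrt{2r-1}$ is correct. We also find the growth rates of orbits of filling currents and of the set of values of an arbitrary word. The proof extends to all words the method by which Park counted commutators using Wicks forms.
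\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $F_r$ be the free group with basis $x_1,\ldots,x_r$. For $g\in F_r$, write $|g|$ for the length of the reduced word representing $g$, and $\|g\|$ for the length of its cyclic reduction. We call $\|g\|$ the \emph{length} of the conjugacy class of $g$. If a set of elements or of conjugacy classes has $b(N)$ members of length at most $N$, then its \emph{growth rate} is $\limsup_{N\to\infty}b(N)^{1/N}$. The whole group has growth rate $2r-1$ in both senses.

The smallest subsets of $F_r$ that do not depend on a choice of basis are the orbits of $\Aut(F_r)$. How quickly does an orbit grow? We study this question through the function
\[
c_w(N)=\#\{\text{conjugacy classes of length at most $N$ in the $\Aut(F_r)$-orbit of $w$}\}.
\]

\subsection{Motivation and main results}
For $r=2$, the problem amounts to counting curves of a given type on a punctured torus, and $c_w(N)$ grows at most quadratically; see~\cite{mirzakhani,eps}. For $r\ge3$ the growth is exponential. The orbit of primitive elements (members of some basis) was estimated by Burillo and Ventura~\cite{bv} and by Borovik, Myasnikov, and Shpilrain~\cite{bms}. Puder and Wu~\cite{pw} then proved that its growth rate is $2r-3$.

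At the end of their paper, Puder and Wu asked for the growth of the other orbits and proposed an answer. For $w\neq1$, let $\mu(w)$ be the least positive number of occurrences of $x_r^{\pm1}$ in a cyclically reduced word in the orbit of $w$.

\begin{conjecture}[Puder--Wu]\label{conj}
The conjugacy classes in the orbit of $w$ have growth rate $(2r-3)^{1/\mu(w)}$. In particular, if $w$ is not primitive, then the elements in its orbit have growth rate $\sqrt{2r-1}$.
\end{conjecture}

Every orbit is known to be negligible in $F_r$~\cite{kss}; a recent language-theoretic proof is given in~\cite{carvalho}. The best quantitative result we know is due to Puder~\cite{expansion}. It bounds the growth rate of the elements in a nonprimitive orbit by $\max\{\sqrt{2r-1},\,2\pi(w)-1\}$, where $\pi(w)$ is the least rank of a subgroup containing $w$ as a nonprimitive element. This confirms the second half of the conjecture when $\pi(w)$ is small, but gives no information when $\pi(w)=r$, which is the generic case~\cite{primrank}.

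In this paper we find the growth rate of every orbit. The answer involves the following notion.

\begin{definition}
A \emph{splitting} of $F_r$ is the Bass--Serre tree $T$ of a nontrivial one-edge decomposition with trivial edge group. It is either \emph{separating}, given by a free product $F_r=A*B$, or \emph{nonseparating}, given by an HNN extension $F_r=A*\langle t\rangle$ with stable letter $t$. Let $a(T)$ be the largest rank of a vertex group, and let $\|w\|_T$ be the translation length of $w$ on $T$. For $w\ne1$, put
\[
\rho(w)=\max\left\{(2a(T)-1)^{1/\|w\|_T} : T\text{ is a splitting with }\|w\|_T>0\right\}.
\]
\end{definition}

When it is positive, $\|w\|_T$ is the number of syllables (in the separating case) or of letters $t^{\pm1}$ (in the nonseparating case) in the cyclically reduced form of $w$. The maximum exists because $a(T)$ takes finitely many values, and it depends only on the orbit of $w$.

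\begin{theorem}\label{thm1}
Let $r\ge3$ and $1\neq w\in F_r$. There is a constant $C=C(r,w)$ such that for all sufficiently large $N$,
\[
C^{-1}\rho(w)^N\le c_w(N)\le N^C\rho(w)^N.
\]
\end{theorem}

The nonseparating splittings contribute exactly $(2r-3)^{1/\mu(w)}$ to the maximum. A separating splitting can contribute more, and Conjecture~\ref{conj} is resolved as follows.

\begin{corollary}\label{cor1}
Let $r\ge3$ and $1\ne w\in F_r$.
\begin{enumerate}
\item If $w$ is not primitive, then $\rho(w)\le\sqrt{2r-3}$. Moreover, there are constants $\kappa_0,\kappa_1\ge0$, not both zero, such that the number of elements of length $N$ in the orbit of $w$ is
\[
\kappa_{N\bmod 2}\,(2r-1)^{N/2}+O\big(N^{C+1}\rho(w)^N\big).
\]
\item If $w$ lies in a proper free factor, then $\rho(w)=(2r-3)^{1/\mu(w)}$.
\item If $w=x_1^3\cdots x_r^3$, then $\mu(w)=3$, but $\rho(w)=\sqrt{2r-3}$.
\end{enumerate}
\end{corollary}

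\subsection{Geometric applications}
Mirzakhani's count of curves of a given type~\cite{mirzakhani} was extended to filling geodesic currents by Rafi and Souto~\cite{rs}. Theorem~\ref{thm1} yields a counterpart for $\Out(F_r)$ on the logarithmic scale.

A \emph{current} on $F_r$ is a locally finite measure on the space of pairs of distinct points of $\partial F_r$ that is invariant under $F_r$ and under the flip. Each $w\neq 1$ has a counting current $\eta_w$, and the multiples of counting currents are dense~\cite{currents}. Let $\cv$ be the closure of unprojectivized Outer space. It contains the Cayley tree $T_0$ and all splittings, and its projectivization is compact~\cite{cm}. Kapovich and Lustig~\cite{kl1} constructed a continuous $\Out(F_r)$-invariant pairing $\langle T,\eta\rangle$ between $\cv$ and the space of currents, homogeneous in each variable, with $\langle T,\eta_w\rangle=\|w\|_T$. We call $\eta$ \emph{filling} if $\langle T,\eta\rangle>0$ for all $T\in\cv$. Every current of full support is filling~\cite{kl2}.

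One example is the uniform current $\eta_0$, which is invariant under all automorphisms of the tree $T_0$ and satisfies $\langle T_0,\eta_0\rangle=1$. The number $\langle T_0,\varphi\eta_0\rangle$ is the \emph{generic stretching factor} of $\varphi$, that is, the factor by which $\varphi$ multiplies the length of a long random reduced word~\cite{kks,currents}.

\begin{corollary}\label{cor2}
Let $r\ge 3$. For every filling current $\eta$,
\[
\lim_{L\to\infty}\frac1L\log\#\{\varphi\in\Out(F_r):\langle T_0,\varphi\eta\rangle\le L\}=\sup_{T}\frac{\log(2a(T)-1)}{\langle T,\eta\rangle},
\]
where $T$ ranges over the splittings. The number of outer automorphisms with generic stretching factor at most $L$ is $(2r-3)^{rL+o(L)}$.
\end{corollary}

\subsection{Connections to equations over groups}
A \emph{value} of a word $w\in F_n$ is the image of $w$ under a homomorphism. Thus $W$ is a value when the equation $w(X_1,\ldots,X_n)=W$ has a solution. Wicks~\cite{wicks} showed that the cyclically reduced values of $[x_1,x_2]$ are, up to rotation, the cyclically reduced words $ABCA^{-1}B^{-1}C^{-1}$. From this, Park~\cite{park} obtained an asymptotic of order $N^2(2r-1)^{N/2}$ for the number of conjugacy classes of commutators of even length $N$. Products of a fixed number of commutators were later counted in surface groups by Erlandsson and Souto~\cite{es}. Chakraborty, Choi, and Nag~\cite{ccn} counted products of commutators and of squares in free and hyperbolic groups.

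All of these words are quadratic. Our method applies to any word, although it does not identify the power of $N$. For $1\neq w\in F_n$, let $\nu(w)$ be the least positive number of times that a basis element and its inverse occur in a cyclically reduced value of $w$ in a finitely generated free group.

\begin{theorem}\label{thm2}
Let $r\ge2$ and $1\ne w\in F_n$. There is a constant $C=C(r,w)$ such that for all sufficiently large $N$, the number of conjugacy classes of values of $w$ in $F_r$ with length at most $N$ lies between $N^{-C}(2r-1)^{N/\nu(w)}$ and $N^{C}(2r-1)^{N/\nu(w)}$.
\end{theorem}

\subsection{Strategy of proof}
We take two ideas from~\cite{park}. The first is to count cancellation-free forms in place of solutions. The second is that a matching of letters with no fixed point halves the number of degrees of freedom.

A general word comes with no finite list of forms like that of Wicks. In Section~\ref{sec:thm1}, we construct a substitute. It is a labeled graph with boundedly many edges, along which a given value is spelled without cancellation, and whose labels nearly determine that value. To build it, we insert new letters into subwords that avoid the points where cancellation stops. This device goes back to Merzlyakov~\cite{merzlyakov} and to Plandowski and Rytter~\cite{pr}. Repeated subwords play a related role in Bestvina and Feighn's notion of a negligible set (see~\cite{km}), and words are counted through graphs whose edges they cross repeatedly in~\cite{expansion}.

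For a value under an automorphism, the labels are far from arbitrary. We show that each label consists of pieces copied from other labels and pieces drawn from a subgroup of small rank. The copied pieces are controlled by Park's halving argument, and the others produce the factor $2a(T)-1$. Theorem~\ref{thm2} is proved in Section~\ref{sec:thm2} and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:conclusion} lists some questions that remain.

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

Throughout, $N$ is large, and implied constants depend only on data that are fixed as $N$ grows. Sections~\ref{sec:forms} and~\ref{sec:recover} are valid for all $r\ge2$.

\subsection{Constructing the Wicks forms of an arbitrary word}\label{sec:forms}
A \emph{labeled graph} is a finite graph $G$ in which each oriented edge $e$ carries a reduced, possibly empty, word $\lambda(e)\in F_r$, and the opposite edge carries $\lambda(e)^{-1}$. Put $|e|=|\lambda(e)|$ and $\vol G=\sum_e|e|$. Sums over edges always run over unoriented edges, and labeled graphs are counted up to isomorphism. If $G$ is connected, then reading labels defines a homomorphism $\pi_1(G)\to F_r$, up to conjugacy. A graph is \emph{folded} if every label is a single letter and no two oriented edges with the same origin have the same label~\cite{stallings}.

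\begin{definition}
Let $W$ be a nonempty cyclically reduced word. A \emph{Wicks form} of $W$ is a connected labeled graph $G$, together with a cyclically reduced closed edge path, such that:
\begin{enumerate}
\item $G$ is a single loop, or all its vertices have valence at least $3$;
\item the path crosses every edge;
\item the labels along the path concatenate, without cancellation, to a rotation of $W$.
\end{enumerate}
We write $m_e$ for the number of times the path crosses $e$ in either direction, so that $\sum_e m_e|e|=|W|$. The form is \emph{$(K,R)$-fine} if there is a \emph{dictionary} of at most $K$ words, each of length at most $4R$, such that every subword of $W$ of length $2R$ is a subword of a dictionary word or of the label of an oriented edge.
\end{definition}

For example, $ABCA^{-1}B^{-1}C^{-1}$ has a Wicks form on the theta graph with every $m_e=2$. Every word also has a Wicks form on a rose with one-letter labels, which says nothing about the word. Fineness is the condition that makes a form informative.

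\begin{lemma}\label{lem:form}
Let $w\in F_n$, let $K=6|w|+12n$, and let $R\ge1$ be an integer. Suppose that $\varphi:F_n\to F_r$ is a homomorphism and that $W=\varphi(w)$ is nonempty and cyclically reduced. Then $W$ has a $(K,R)$-fine Wicks form $G$ with at most $3n$ edges such that:
\begin{enumerate}
\item $m_e\ge\nu(w)$ for every edge $e$;
\item if $n=r$ and $\varphi$ is an automorphism, then $\pi_1(G)$ maps isomorphically onto a free factor of $F_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=y_1\cdots y_k$ as a reduced word, and let $P_i=\varphi(y_1\cdots y_i)$, with $P_0=1$. For $1\le i\le k$ there are factorizations without cancellation
\begin{equation}\label{tripod}
P_{i-1}=A_iB_i,\qquad \varphi(y_i)=B_i^{-1}C_i,\qquad P_i=A_iC_i.
\end{equation}
From each of these $3k$ products, take the subword extending $2R$ letters to each side of the junction, or as far as the product allows. Put these words and their inverses in the dictionary. Call a reduced word $\sigma$ of length $2R$ \emph{marked} if it is not a subword of any of them.

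The set of marked words is closed under inversion, and no marked word is its own inverse. Enlarge $F_r$ to a free group $\widetilde F$ by adding a letter $t_\sigma$ for each marked $\sigma$, with $t_{\sigma^{-1}}=t_\sigma^{-1}$. For a reduced word $U\in F_r$, define $\theta(U)\in\widetilde F$ by inserting $t_\sigma$ at the midpoint of every occurrence of every marked word $\sigma$. At most one letter is inserted between two consecutive letters of $U$, and none is inserted at either end. Hence $\theta(U)$ is reduced, and $\theta(W)$ is cyclically reduced. Also, $\theta(U^{-1})=\theta(U)^{-1}$.

No marked word straddles a junction in \eqref{tripod}, so $\theta$ respects those factorizations. Therefore
\[
\theta(P_{i-1})\,\theta(\varphi(y_i))=\theta(A_i)\theta(B_i)\theta(B_i)^{-1}\theta(C_i)=\theta(P_i).
\]
Define a homomorphism $\widetilde\varphi:F_n\to\widetilde F$ by $\widetilde\varphi(y)=\theta(\varphi(y))$ for each basis element $y$. Induction on $i$ gives $\widetilde\varphi(w)=\theta(W)$.

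Let $\Gamma$ be the based Stallings graph of the subgroup $\widetilde\varphi(F_n)\le \widetilde F$. It is folded and has rank at most $n$. The word $\theta(W)$ labels a cyclically reduced closed path in $\Gamma$, which covers a subgraph $\Gamma_0$ with no vertex of valence $1$. Form $G$ from $\Gamma_0$ by suppressing the vertices of valence $2$ (keeping one if $\Gamma_0$ is a circle) and erasing the letters $t_\sigma$ from the labels. This is a Wicks form of $W$ with at most $3n$ edges.

To prove fineness, fix one passage of the path over each edge $e$ of $G$, and orient $e$ accordingly. This passage gives an occurrence of $\lambda(e)$ in the periodic word $\cdots WWW\cdots$. Extend the occurrence by $R$ letters on each side to obtain a word $\widehat\lambda(e)$. Add to the dictionary the prefix and the suffix of $\widehat\lambda(e)$ of length $\min\{3R,|\widehat\lambda(e)|\}$, together with their inverses. The dictionary now has at most $K$ words.

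Let $\sigma$ be a subword of $W$ of length $2R$. If $\sigma$ is not marked, then it lies in a dictionary word. If it is marked, then $t_\sigma$ labels an edge of $\Gamma_0$, so $t_\sigma^{\pm1}$ is read during one of the fixed passages. The occurrence of $\sigma^{\pm1}$ responsible for this letter has its midpoint in that passage, and so lies in the corresponding $\widehat\lambda(e)$. It is then contained in $\lambda(e)$, or in the prefix or suffix just added. Thus the form is fine.

For (1), choose an edge of $\Gamma$ inside $e$, and replace its label $y$ by $ys$, where $s$ is a new letter. After subdivision the graph is still folded. Our path now spells a cyclically reduced word containing $s^{\pm1}$ exactly $m_e$ times. This word is a value of $w$, because the new labeling defines a homomorphism on $\pi_1(\Gamma)=\widetilde\varphi(F_n)$.

For (2), note that $\varphi$ is the composite of the surjection $\widetilde\varphi:F_r\to\pi_1(\Gamma)$ with the map $\pi_1(\Gamma)\to F_r$ that erases the new letters. If $\varphi$ is bijective, then both maps are isomorphisms. The claim follows since $\pi_1(\Gamma_0)$ is a free factor of $\pi_1(\Gamma)$.
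\end{proof}

\subsection{Recovering a word from a fine Wicks form}\label{sec:recover}
The next lemma reduces the counting of words to the counting of labeled graphs. One should think of the weight $h_e$ as the logarithm of the number of choices for each letter of $\lambda(e)$.

\begin{lemma}\label{lem:recover}
Fix $n$, $K$, and $h,H>0$, and let $R=\lceil(2/h)\log N\rceil$. Let $\cG$ be a set of labeled graphs with at most $3n$ edges, in which every edge has been given a weight $h_e\in[0,H]$. Put $\Phi(G)=\sum_eh_e|e|$, and assume that, uniformly in $Y\ge0$,
\begin{equation}\label{hyp}
\#\{G\in\cG:\vol G\le N,\ \Phi(G)\le Y\}\le N^{O(1)}\exp(Y).
\end{equation}
Then at most $N^{O(1)}\exp(hN)$ words of length at most $N$ have a $(K,R)$-fine Wicks form $G\in\cG$ satisfying $h_e\le hm_e$ for every edge $e$.
\end{lemma}

\begin{proof}
Consider such a word $W$ and such a form $G$. Call an edge \emph{heavy} if $m_e>2H/h$, and \emph{light} otherwise. Let $D\le N$ be the sum of $m_e|e|$ over the heavy edges. It suffices to prove the bound for each value of $D$.

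A heavy edge satisfies $h_e\le hm_e/2$, so $\Phi(G)\le hN-hD/2$. Also $\vol G\le N$. By \eqref{hyp}, there are at most $N^{O(1)}\exp(hN-hD/2)$ choices for $G$. There are $\exp(O(R))=N^{O(1)}$ choices for the dictionary.

The path makes $O(1)$ passages over light edges. Hence $W$ is a concatenation of $O(1)$ subwords of labels and $O(1)$ gaps, where the gaps have total length $D$. The subwords of labels, the lengths of the gaps, and their order can be chosen in $N^{O(1)}$ ways. Cut each gap into blocks of length $2R$ and one shorter remainder. The remainders can be chosen in $N^{O(1)}$ ways. By fineness, each block is one of at most $2N+4KR\le N^2$ words. There are at most $D/(2R)$ blocks, so they can be chosen in at most $N^{D/R}\le\exp(hD/2)$ ways. Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Counting the basis graphs}
A \emph{basis graph} is a connected labeled graph $G$ for which $\pi_1(G)\to F_r$ is an isomorphism.

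To \emph{fold} a labeled graph, subdivide its edges into single letters, contract the edges with empty label, and perform Stallings folds until the graph is folded. This operation preserves the set of components and does not increase their ranks. It also preserves the set of elements of $F_r$ read along paths between two given vertices. For an edge $e$ of $G$, let $G-e$ be the graph obtained by deleting the interior of $e$, and let $\Gamma_e$ be the result of folding $G-e$.

\begin{lemma}\label{lem:absorb}
Let $e$ be an edge from $p$ to $q$ in a basis graph $G$. Then $\lambda(e)=UsV$ without cancellation, where $|s|\le1$, the word $U$ labels a path in $\Gamma_e$ starting at the image of $p$, and $V$ labels a path in $\Gamma_e$ ending at the image of $q$.
\end{lemma}

\begin{proof}
Let $U$ be the longest prefix of $\lambda(e)$ that can be read in $\Gamma_e$ from the image of $p$, and let $p'$ be the end of this path. Let $V$ be the longest suffix of the remaining word that can be read along a path ending at the image of $q$, and let $q'$ be the start of this path. Write $\lambda(e)=UsV$, and suppose that $s$ is nonempty.

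Attach to $\Gamma_e$ an arc from $p'$ to $q'$ that spells $s$. The resulting graph is connected, and its fundamental group maps onto $F_r$. By the maximality of $U$ and $V$, it is folded unless $p'=q'$ and $s$ is not cyclically reduced. In that case, write $s=cs'c^{-1}$ with $s'$ cyclically reduced. Identifying the two copies of $c$ then gives a folded graph with more than one vertex.

However, a connected folded graph whose fundamental group maps onto $F_r$ has loops labeled $x_1,\ldots,x_r$ at a vertex, and so has no other vertex. Hence the exceptional case does not occur, and the arc has no interior vertex. This means that $|s|=1$.
\end{proof}

Our first use of this lemma is to enlarge a Wicks form to a basis graph at bounded cost. The statement is a variant of the criteria for free factors in~\cite{sw,primitive}, and the move in its proof is of the kind used in~\cite{ao}.

\begin{lemma}\label{lem:complete}
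Let $G$ be a connected labeled graph that is a single loop or has all valences at least $3$. Suppose that $\pi_1(G)$ maps isomorphically onto a free factor of $F_r$. Then a subdivision of $G$ is contained in a basis graph $G^+$ with at most $3r$ edges and no vertex of valence $1$, such that $|e|\le1$ for every edge $e$ outside $G$.
\end{lemma}

\begin{proof}
Attaching loops labeled by a basis of a complementary free factor gives a basis graph containing $G$. Among all basis graphs containing a subdivision of $G$, choose $G^+$ to minimize first the total length of the labels outside $G$, and then the number of edges.

A vertex of valence $1$ could be deleted along with its edge. A vertex of valence $2$ that is not an original vertex of $G$ could be suppressed, and the merged label reduced. So $G^+$ has no vertex of valence $1$ and at most one of valence $2$. Since its rank is $r$, it has at most $3r$ edges.

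Suppose that an edge $e$ outside $G$ has $|e|\ge2$. Apply Lemma~\ref{lem:absorb} to $e$ in $G^+$, and lift the vertices $p',q'$ from its proof to vertices $\hat p,\hat q$ of a subdivision of $G^+-e$. There are paths in $G^+-e$ from $p$ to $\hat p$ and from $\hat q$ to $q$ whose labels equal $U$ and $V$ in $F_r$. Replace $e$ by an edge from $\hat p$ to $\hat q$ labeled $s$. This slides the ends of $e$ along paths that avoid $e$, so the result is again a basis graph. That contradicts the choice of $G^+$.
\end{proof}

For the rest of the section, assume that $r\ge3$. Let $G$ be a basis graph with no vertex of valence $1$. Each edge $e$ determines a splitting $T_e$ of $F_r$, whose vertex groups come from the components of $G-e$. Put
\[
a_e=a(T_e),\qquad h_e=\log(2a_e-1),\qquad \Phi(G)=\sum_eh_e|e|.
\]
Since $a_e\ge\lceil r/2\rceil\ge 2$, we have $(2a_e-1)^2\ge\max\{9,(r-1)^2\}\ge\frac98\cdot2r$. With $\delta=\frac12\log\frac98>0$, this says that
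\begin{equation}\label{slack}
\tfrac12\log(2r)\le h_e-\delta.
\end{equation}

\begin{lemma}\label{lem:count}
The number of basis graphs $G$ with at most $3r$ edges, no vertex of valence $1$, $\vol G\le N$, and $\Phi(G)\le Y$ is at most $N^{O(1)}\exp(Y)$. The implied constant depends only on $r$.
\end{lemma}

\begin{proof}
Let $R=\lceil(8/\delta)\log N\rceil$. Take such a graph $G$, and fix an orientation of each edge.

\emph{Step 1: the graphs $\Gamma_e$.} Call a vertex of $\Gamma_e$ \emph{special} if it is the image of a vertex of $G$ or has valence at least $3$. Since labels are reduced, every edge of $G-e$ maps to a reduced path in $\Gamma_e$ with special endpoints, and these paths cover all edges of $\Gamma_e$. In particular, every nonspecial vertex has valence $2$. The graph $\Gamma_e$ has at most two components, total rank at most $r$, and $O(1)$ vertices that are images of vertices of $G$. Therefore the special vertices cut $\Gamma_e$ into $O(1)$ arcs. A reduced path with special endpoints crosses the whole of any arc that it enters. It follows that the word on each arc is a subword of $\lambda(f)^{\pm1}$ for some edge $f\neq e$ of $G$.

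Let $\Delta_e\subset\Gamma_e$ be the union of the arcs of length less than $R$. There are $\exp(O(R))=N^{O(1)}$ possibilities for this labeled graph, and each of its components has rank at most $a_e$. Choose a maximal forest in $\Delta_e$. A reduced path of length $L$ is determined by its endpoints and by the sequence of edges it crosses outside the forest. That sequence is a reduced word of length at most $L$ in at most $a_e$ generators. So the number of reduced paths of length $L$ in $\Delta_e$ is at most
\begin{equation}\label{paths}
O(R^2)\,(2a_e-1)^L\le N\exp(h_eL).
\end{equation}

\emph{Step 2: cutting the labels.} Write $\lambda(e)=UsV$ as in Lemma~\ref{lem:absorb}. The paths spelling $U$ and $V$ consist of complete passages over arcs of $\Gamma_e$, except for at most one incomplete passage on each side of $s$. Cut $\lambda(e)$ into pieces of three kinds.
\begin{itemize}
\item Each passage of length at least $R$, complete or not, is a \emph{copied} piece. By Step 1, it also occurs in $\lambda(f)^{\pm1}$ for some $f\neq e$.
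\item Each maximal run of complete passages of length less than $R$, within $U$ or within $V$, is a \emph{free} piece. It labels a reduced path in $\Delta_e$.
\item What remains consists of $s$ and at most two short incomplete passages. It is a single \emph{exceptional} piece, of length less than $2R$.
\end{itemize}
Let $D\le N$ be the total length of the copied pieces in all the labels. There are at most $D/R$ copied pieces, and hence at most $2D/R+O(1)$ pieces in all.

Define the \emph{scheme} of $G$ to be the following data: the underlying oriented graph; the graphs $\Delta_e$; the lengths and kinds of the successive pieces of each label; and, for each copied piece, the position and direction of one occurrence of it on another edge. The data for a single piece can be chosen in at most $N^3$ ways. So there are at most $N^{6D/R+O(1)}$ schemes with a given $D$. Note that the scheme determines $\Phi(G)$.

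\emph{Step 3: the degrees of freedom.} Fix a scheme with $\Phi\le Y$. Let $\Phi_{\mathrm{free}}$ and $\Phi_{\mathrm{cop}}$ be the contributions to $\Phi$ of the letters in free and in copied pieces. By \eqref{paths}, the free and exceptional pieces can be filled in at most
\[
N^{2D/R+O(1)}\exp(\Phi_{\mathrm{free}})
\]
ways.

The scheme links each of the $D$ copied positions to a different position, and says whether their letters are equal or inverse. Consider the equivalence relation on positions generated by these links. Any one letter in a class determines all the others. The classes containing a position that is not copied have thus already been filled. Every other class consists of at least two copied positions, so there are at most $D/2$ such classes. By \eqref{slack}, they can be filled in at most
\[
(2r)^{D/2}\le\exp(\Phi_{\mathrm{cop}}-\delta D)
\]
ways.

Altogether, the number of graphs with a given $D$ is at most
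\[
N^{8D/R+O(1)}\exp(Y-\delta D)\le N^{O(1)}\exp(Y),
\]
by the choice of $R$. Summing over $D$ completes the proof.
\end{proof}

\subsection{The upper bound}
Let $\cG$ be the set of labeled graphs satisfying the hypotheses of Lemma~\ref{lem:complete}, and fix a graph $G^+$ for each $G\in\cG$. Give each edge of $G$ the largest of the weights of the edges of $G^+$ into which it is subdivided. These weights are at most $\log(2r-3)$. We have $\vol G^+\le\vol G+3r$ and $\Phi(G^+)\le\Phi(G)+O(1)$, and a given $G^+$ arises from $O(1)$ graphs $G$. Lemma~\ref{lem:count} therefore shows that $\cG$ satisfies \eqref{hyp}.

Put $h=\log\rho(w)>0$ and $R=\lceil(2/h)\log N\rceil$. Let $W$ be a cyclically reduced word of length at most $N$ in the orbit of $w$. By Lemma~\ref{lem:form}(2), it has a $(K,R)$-fine Wicks form $G\in\cG$, where $K=6|w|+12r$.

Let $e'$ be an edge of $G^+$ contained in an edge $e$ of $G$. The cyclically reduced path representing $W$ crosses $e'$ exactly $m_e$ times, so $\|W\|_{T_{e'}}=m_e>0$. Since $\rho(W)=\rho(w)$, the definition of $\rho$ gives $\log(2a_{e'}-1)\le hm_e$. Hence $h_e\le hm_e$ for every edge of $G$, and Lemma~\ref{lem:recover} yields
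\[
c_w(N)\le N^{O(1)}\rho(w)^N.
\]

\subsection{The lower bound}
Choose a splitting $T$ attaining $\rho(w)$, and put $a=a(T)\ge2$ and $m=\|w\|_T$. After applying an automorphism, we may assume that $A=\langle x_1,\ldots,x_a\rangle$ is a vertex group and that we are in one of two cases. In each case we define an automorphism $\varphi_u$ for every $u\in A$.

\emph{Case 1}. The splitting is $A*B$ with $B=\langle x_{a+1},\ldots,x_r\rangle$, and $w=g_1b_1\cdots g_{m/2}b_{m/2}$ for nontrivial $g_i\in A$ and $b_i\in B$. Let $\varphi_u$ fix $B$ and act on $A$ by $g\mapsto ugu^{-1}$.

\emph{Case 2}. The splitting is nonseparating with $t=x_r$, and $w=t^{\epsilon_1}g_1\cdots t^{\epsilon_m}g_m$ for $g_i\in A$ and $\epsilon_i=\pm1$. Here $g_i\ne1$ whenever $\epsilon_{i+1}=-\epsilon_i$, with indices read modulo $m$. Let $\varphi_u$ fix $A$ and send $t$ to $tu$.

In both cases $\|\varphi_u(w)\|\le m|u|+O(1)$, and $\varphi_u(w)$ is conjugate to a word of the same shape as $w$ in which only the $g_i$ have changed. For some index $i$ independent of $u$, the element $g_i$ is replaced by $ug_i$, by $g_iu^{-1}$, or by $ug_iu^{-1}$ with $g_i\neq1$. Let $u$ range over the words of length $L$ in $A$ for which this expression is reduced. At most two last letters are excluded, so there are at least $(2a-2)(2a-1)^{L-1}$ such words.

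The expression determines $u$, and the conjugacy class of $\varphi_u(w)$ determines the expression up to at most $m$ possibilities. Taking $L=N/m-O(1)$, we obtain
\[
c_w(N)\gg(2a-1)^{N/m}=\rho(w)^N.
\]
This completes the proof of Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

\subsection{The upper bound}
Write $\nu=\nu(w)$. Let $\cG$ consist of all connected labeled graphs with at most $3n$ edges, and give every edge the weight $\log(2r-1)$. There are $N^{O(1)}$ choices for the underlying graph and the lengths of its labels, and then $O((2r-1)^{\vol G})$ choices for the labels. So \eqref{hyp} holds.

Put $h=\log(2r-1)/\nu$. Conjugates of values are values, so every nontrivial class under consideration contains a cyclically reduced value. By Lemma~\ref{lem:form}(1), this value has a fine Wicks form with $h_e\le hm_e$ for all $e$. Lemma~\ref{lem:recover} bounds the number of classes by $N^{O(1)}(2r-1)^{N/\nu}$.

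\subsection{The lower bound}
Choose a cyclically reduced value $t^{\epsilon_1}g_1\cdots t^{\epsilon_\nu}g_\nu$ of $w$, where $t$ is a basis element and the $g_i$ are words in the other basis elements. Embed the group generated by those other elements in $F_r$, so that $g_i\in F_r$. Substituting any element of $F_r$ for $t$ now gives a value of $w$ in $F_r$.

Choose a cyclically reduced word $z\ne1$ that commutes with no nontrivial $g_i$. For a sufficiently large fixed $j$, the reduced form $Z_i$ of $z^{\epsilon_ij}g_iz^{\epsilon_{i+1}j}$ begins with the first letter of $z^{\epsilon_i}$ and ends with the last letter of $z^{\epsilon_{i+1}}$. Indeed, if $g_i=1$, then $\epsilon_i=\epsilon_{i+1}$. Otherwise the axes of $z$ and $g_izg_i^{-1}$ have no common end, so the cancellation is bounded independently of $j$.

There are at least $(2r-2)(2r-1)^{L-1}$ words $u$ of length $L$ for which $zuz$ is reduced. For each of them, the substitution $t=z^juz^j$ gives a value conjugate to the cyclically reduced word $u^{\epsilon_1}Z_1\cdots u^{\epsilon_\nu}Z_\nu$, which has length $\nu L+O(1)$. Choose $L=N/\nu-O(1)$ so that this length is at most $N$. Since $u^{\epsilon_1}$ is a subword of the cyclic word, each class arises from at most $N$ words $u$. We obtain $\gg N^{-1}(2r-1)^{N/\nu}$ classes, which proves Theorem~\ref{thm2}.

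\section{Proofs of Corollaries~\ref{cor1} and~\ref{cor2}}\label{sec:cor}

\subsection{Comparison with the conjecture of Puder and Wu}
We prove the three parts of Corollary~\ref{cor1} in order.

(1) If $\|w\|_T=1$, then $T$ is nonseparating and $w$ is conjugate to $t^{\pm1}g$ with $g\in A$, so $w$ is primitive. Thus a nonprimitive $w$ has $\rho(w)\le\sqrt{2r-3}$.

Let $q_j$ be the number of cyclically reduced words of length $j$ in the orbit. Theorem~\ref{thm1} gives $q_j=O(j^{C+1}\rho(w)^j)$. Every element of the orbit is uniquely a reduced product $uWu^{-1}$ with $W$ cyclically reduced. For given $W$ and $i\ge1$, there are $(2r-2)(2r-1)^{i-1}$ choices of $u$ with length $i$. The number of elements of length $N$ is therefore
\[
q_N+\frac{2r-2}{2r-1}\sum_{\substack{j<N\\ j\equiv N\ (2)}}q_j(2r-1)^{(N-j)/2}.
\]
Since $\rho(w)<\sqrt{2r-1}$, the series
\[
\kappa_i=\frac{2r-2}{2r-1}\sum_{j\equiv i\ (2)}q_j(2r-1)^{-j/2}\qquad(i=0,1)
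\]
converge. The term $q_N$ and the tail $j\ge N$ contribute $O(N^{C+1}\rho(w)^N)$, as required.

(2) Write $F_r=B*\langle z\rangle$ with $w\in B$. It suffices to show that $\mu(w)\le\|w\|_T$ whenever $\|w\|_T>0$. In the minimal $B$-invariant subtree of $T$, keep one $B$-orbit of edges that meets the axis of $w$, and collapse the others. This gives a splitting of $B$ on which $w$ has translation length $m$, where $0<m\le\|w\|_T$.

If this splitting is nonseparating, then its stable letter belongs to a basis of $F_r$ in which it occurs $m$ times in the cyclic reduction of $w$. If it is $B_1*B_2$, apply the automorphism that fixes $B_1$ and $z$ and conjugates $B_2$ by $z$. In a basis adapted to $B_1*B_2*\langle z\rangle$, the cyclic reduction of the image of $w$ contains $z^{\pm1}$ exactly $m$ times. In either case, $\mu(w)\le m$.

(3) The word $w=x_1^3\cdots x_r^3$ is not primitive, and it has translation length $2$ on the separating splitting $A*\langle x_r\rangle$, where $A=\langle x_1,\ldots,x_{r-1}\rangle$. So $\rho(w)=\sqrt{2r-3}$ by (1). Clearly $\mu(w)\le3$.

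Suppose that $\mu(w)\le2$. All exponent sums in the orbit are divisible by $3$, so the orbit contains a word $W=gx_rbx_r^{-1}$ with $g,b\in A$. Write $W=cd$, where $c=gb\in A$ and $d=b^{-1}x_rbx_r^{-1}$. Apply the Magnus map $x_i\mapsto1+X_i$ into the ring of noncommutative power series over $\mathbb F_3$. Since $W$ is the product of the cubes of a basis,
\[
W=1+L_1^3+\cdots+L_r^3+(\text{terms of degree at least }4)
\]
for linearly independent linear forms $L_i$.

Setting $X_r=0$ shows that $c-1$ has no terms of degree less than $3$. The same then holds for $d-1$, and the cubic part of $W$ is the sum of those of $c$ and $d$. Now $c$ does not involve $X_r$, while
\[
d-1=b^{-1}(X_rb-bX_r)x_r^{-1},
\]
so every monomial of lowest degree in $d-1$ contains $X_r$ exactly once. Thus no cubic monomial of $W$ begins with $X_r^2$. On the other hand, if $\alpha_i$ is the coefficient of $X_r$ in $L_i$, then the cubic terms beginning with $X_r^2$ sum to $X_r^2\sum_i\alpha_i^2L_i$. This is nonzero, because the $L_i$ are independent and the $\alpha_i$ are not all zero. The contradiction shows that $\mu(w)=3$.

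\subsection{Approximating a filling current by a word}
Let $\eta$ be filling, and let $0<\varepsilon<1$. On a compact cross-section of $\cv$, the function $\langle\cdot,\eta\rangle$ is bounded away from zero and is a uniform limit of functions of the form $T\mapsto c\|w\|_T$. By homogeneity, there are $c>0$ and $w\in F_r$ such that
\begin{equation}\label{approx}
(1-\varepsilon)\langle T,\eta\rangle\le c\|w\|_T\le(1+\varepsilon)\langle T,\eta\rangle\qquad\text{for all }T\in\cv.
\end{equation}

The stabilizer $S\le\Out(F_r)$ of the class of $w$ is finite. Indeed, for each $g\in F_r$, compactness gives $\|g\|_T\le C_g\|w\|_T$ for all $T\in\cv$. Applying this to the $S$-translates of $T_0$ shows that every conjugacy class has a finite $S$-orbit. So a finite-index subgroup of $S$ fixes all classes of length at most $2$. If $\varphi$ fixes these classes, then the axes of the $\varphi(x_i)$ in $T_0$ meet pairwise, hence have a common vertex, and $\varphi$ is inner.

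By \eqref{approx} and the invariance of the pairing, the number of $\varphi$ with $\langle T_0,\varphi\eta\rangle\le L$ lies between $|S|\,c_w((1-\varepsilon)L/c)$ and $|S|\,c_w((1+\varepsilon)L/c)$. Also by \eqref{approx}, the supremum in Corollary~\ref{cor2} lies between $(1-\varepsilon)c^{-1}\log\rho(w)$ and $(1+\varepsilon)c^{-1}\log\rho(w)$. Applying Theorem~\ref{thm1} and letting $\varepsilon\to0$ proves the limit formula.

It remains to evaluate the supremum for $\eta_0$. Let $T$ be a splitting, and fix an edge and a vertex $v$ of $T$. Color $g\in F_r$ according to the side of the edge on which $gv$ lies. Since edge stabilizers are trivial, only finitely many edges of $T_0$ join vertices of different colors. The coloring therefore partitions $\partial F_r$ into two nonempty clopen sets $P$ and $Q$. The identity $\langle T,\eta\rangle=\eta(P\times Q)$ holds for counting currents, since both sides count the translates of an axis that cross the chosen edge. By continuity it holds for all currents.

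Put $q=2r-1$. Each vertex of $T_0$ divides $\partial F_r$ into $q+1$ branches, and $\eta_0(B\times B')$ has the same value $\beta$ for any two distinct branches $B,B'$ at a vertex. For each of the $r$ standard nonseparating splittings, $P$ is a single branch, so its pairing with $\eta_0$ is $q\beta$. These pairings sum to $\langle T_0,\eta_0\rangle=1$, whence $q\beta=1/r$.

For an arbitrary splitting, choose a branch that is minimal under inclusion among those meeting both $P$ and $Q$. It is the union of $q$ branches at one vertex, of which $j$ lie in $P$ and $q-j$ lie in $Q$ for some $0<j<q$. Pairs of these contribute $j(q-j)\beta\ge(q-1)\beta$ to $\eta_0(P\times Q)$. Let $B_1\subset P$ and $B_2\subset Q$ be two of them, and let $B_0$ be the remaining branch at that vertex. By symmetry, there is a further contribution
\[
\eta_0\big((B_0\cap P)\times B_2\big)+\eta_0\big(B_1\times(B_0\cap Q)\big)=\eta_0(B_0\times B_1)=\beta.
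\]
Thus $\langle T,\eta_0\rangle\ge1/r$ for every splitting, with equality for the standard nonseparating ones. The supremum is therefore $r\log(2r-3)$, and Corollary~\ref{cor2} follows.

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm1} leaves a polynomial factor undetermined. We expect that $c_w(N)$ has order $N^d\rho(w)^N$ for an integer $d=d(w)$ governed by the compatible families of splittings that attain $\rho(w)$. Puder and Wu also made a prediction about the shape of a typical word in an orbit. We have not addressed it, and describing that shape would seem to require this finer estimate.

A second question is how to compute $\rho(w)$. One needs, for each $a$, the least positive translation length of $w$ on a splitting with $a(T)=a$. We do not know whether these numbers can always be read from the shortest words in the orbit.

Finally, length can be measured in any point of Outer space in place of $T_0$. It is natural to guess that $2a(T)-1$ should then be replaced by the largest growth rate, in the new metric, of a free factor of rank $a(T)$. Our proof relies on the inequality \eqref{slack}, which uses the standard word metric, so the copied pieces would need a different treatment.

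\end{document}
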